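\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\title{A Short Proof Of A Lower Bound For Essential Covers Of The Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\se}{\subseteq}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spn}{span}

\begin{document}

\begin{abstract}
A family of hyperplanes is an \emph{essential cover} of the $n$-cube if it covers $\{0,1\}^n$, no proper subfamily does, and its equations involve all $n$ variables. Araujo, Balogh and Mattos proved that such a family has $\Omega\big(n^{5/9}/(\log n)^{4/9}\big)$ members. We give a short, self-contained proof of their theorem that uses only finite differences and linear algebra. It yields the stronger bound $\Omega\big(n^{2/3}/(\log n)^{1/3}\big)$.
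\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Essential covers were defined by Linial and Radhakrishnan~\cite{LR} in order to single out the hyperplane covers of the cube that depend on every coordinate. Write $[n]:=\{1,\ldots,n\}$, and let $H_1,\ldots,H_k$ be hyperplanes in $\R^n$, where $H_i$ has equation $\ip{v_i}{x}=\mu_i$. They are an \emph{essential cover} of the $n$-cube $\{0,1\}^n$ when the following three conditions hold.
\begin{enumerate}
\item[$(E1)$] Each vertex of $\{0,1\}^n$ lies on some $H_i$.
\item[$(E2)$] Each variable $x_j$ has a non-zero coefficient $v_{ij}$ in some equation.
\item[$(E3)$] Each $H_i$ has a \emph{private vertex}, that is, it contains a vertex of $\{0,1\}^n$ that lies on none of the other hyperplanes.
\end{enumerate}

Linial and Radhakrishnan found essential covers with $k=\lceil n/2\rceil+1$ and proved that $k=\Omega(\sqrt n)$ always holds. Yehuda and Yehudayoff~\cite{YY} raised the lower bound to $\Omega(n^{0.52})$, Araujo, Balogh and Mattos~\cite{ABM} to $\Omega\big(n^{5/9}/(\log n)^{4/9}\big)$, and Sauermann and Xu~\cite{SX} to $\Omega\big(n^{2/3}/(\log n)^{2/3}\big)$. These three proofs, of which the last is the simplest, share one plan. An algorithm splits the coefficient matrix into blocks according to the sizes of its entries. Bang's lemma then gives a point of the solid cube that is far from some of the hyperplanes, and this point is rounded at random. A concentration inequality handles those hyperplanes, and an anti-concentration inequality handles the rows with entries of many different magnitudes.

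Saxton~\cite{Saxton} showed that the sharp bound $\lceil n/2\rceil+1$ would follow from a conjecture about permanents, and Wu and Yang~\cite{WY} have very recently proved that conjecture. Their argument develops, by elementary means, the necessary theory of twisted de Rham complexes of hyperplane arrangements. They also report a proof by Davis, based on sheaf cohomology, and one in a note by Claude. We know these two only from the account in~\cite{WY}.

The contribution of this paper is therefore a proof rather than a new bound. We show that the theorem of Araujo, Balogh and Mattos follows, in the stronger form below, from a short argument that needs none of these tools. It uses no probability and never compares the magnitudes of coefficients. All logarithms are natural.

\begin{theorem}\label{thm:main}
If the $n$-cube has an essential cover with $k$ hyperplanes, then
\[
k>\frac{n^{2/3}}{2(1+\log n)^{1/3}}.
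\]
In particular, $k=\Omega\left(\frac{n^{5/9}}{(\log n)^{4/9}}\right)$.
\end{theorem}

Let $V$ be the $k\times n$ matrix with rows $v_1,\ldots,v_k$. As in~\cite{ABM}, we call it an \emph{essential matrix}. We look at the cover through the columns of $V$: condition $(E1)$ says that the polynomial $\prod_{i=1}^k(z_i-\mu_i)$ vanishes at every subset sum of the columns. Its degree in the direction of a column is at most the number of non-zero entries of that column. When $k$ is small, three facts now lead to a contradiction.
\begin{itemize}
\item Most columns of $V$ are sparse (cf.~Lemma~\ref{lem:rows}).
\item A long list of non-zero vectors in $\R^k$ contains many disjoint bases of one non-zero subspace (cf.~Lemma~\ref{lem:bases}).
\item A non-zero polynomial cannot vanish at all subset sums of many bases if it has small degree in the direction of each of their vectors (cf.~Proposition~\ref{prop:sums}).
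\end{itemize}

The first fact is due to Linial and Radhakrishnan~\cite{LR}, and it is also used in~\cite{ABM,YY}. The second is a form of the Rado--Horn theorem~\cite{Horn,Rado}. The third adapts to the real numbers the algebraic argument by which Alon, Linial and Meshulam~\cite{ALM} showed that the subset sums of $O(p\log m)$ bases of $\mathbb{F}_p^m$ fill the whole space. Over finite fields, Szegedy~\cite{Szegedy} related such additive bases to irredundant hyperplane covers. What appears to be new here is the observation that sparsity of the columns can take the place of small characteristic.

In Section~\ref{sec:sums} we prove Proposition~\ref{prop:sums}. Section~\ref{sec:structure} contains the two lemmas on the structure of $V$, and in Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main}. Every statement that we use is proved in full.

\section{A lemma from additive combinatorics}\label{sec:sums}

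The aim of this section is to find a subset sum at which a given polynomial does not vanish. We first recall how finite differences act on degrees. Let $\one_T$ denote the indicator vector of a set $T$. For $F\in\R[x_1,\ldots,x_m]$ and $S\se[m]$, put
\[
\Delta_SF(x):=\sum_{T\se S}(-1)^{|S\setminus T|}F(x+\one_T).
\]

\begin{lemma}\label{lem:diff}
Let $F$ be a non-zero polynomial of degree $d$.
\begin{enumerate}[\rm (i)]
\item If $|S|>d$, then $\Delta_SF=0$.
\item If $S$ indexes the variables of some monomial of degree $d$ in $F$, then $\Delta_SF$ is non-zero and has degree $d-|S|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Delta_Sx^{\alpha}=\prod_{j\in S}\big((x_j+1)^{\alpha_j}-x_j^{\alpha_j}\big)\prod_{j\notin S}x_j^{\alpha_j}$. This is zero unless $\alpha_j\ge1$ for all $j\in S$, which gives~(i). Otherwise it is a positive multiple of $x^{\alpha-\one_S}$ plus terms of lower degree. Distinct $\alpha$ have distinct leading monomials $x^{\alpha-\one_S}$, which gives~(ii).
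\end{proof}

Let $V$ be any real $k\times n$ matrix, with columns $a_1,\ldots,a_n$, so that $V\one_T=\sum_{j\in T}a_j$. When we apply the words \emph{independent}, \emph{basis} or \emph{span} to a subset of $[n]$, we refer to the list of columns that it indexes. A polynomial function $f$ on a subspace $W\se\R^k$ has \emph{degree at most $D$ along} a vector $a\in W$ if $t\mapsto f(z+ta)$ has degree at most $D$ for every $z\in W$.

The idea of the next proof comes from~\cite{ALM}. Taking differences along part of one basis removes a $1/D$ fraction of the degree, so enough bases reduce $f$ to a non-zero constant.

\begin{prop}\label{prop:sums}
Let $B_1,\ldots,B_q\se[n]$ be disjoint bases of a subspace $W\se\R^k$, let $B$ be their union, and let $D\ge1$. Suppose that $f$ is a non-zero polynomial on $W$ that has degree at most $D$ along $a_j$ for every $j\in B$. If $\deg f<e^{q/D}$, then $f(V\one_T)\ne0$ for some $T\se B$.
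\end{prop}

\begin{proof}
We use induction on $q$. If $q=0$, then $f$ is a non-zero constant and we take $T=\emptyset$.

Let $q\ge1$, and write $f$ in the coordinates on $W$ given by the basis $B_q$. Every exponent is then at most $D$, so the variables of a monomial of largest degree are indexed by a set $S\se B_q$ with $|S|\ge(\deg f)/D$. By Lemma~\ref{lem:diff}(ii), the polynomial
\begin{equation}\label{eq:g}
g(z):=\sum_{T\se S}(-1)^{|S\setminus T|}f(z+V\one_T)
\end{equation}
is non-zero on $W$, and
\[
\deg g\le(1-1/D)\deg f\le e^{-1/D}\deg f<e^{(q-1)/D}.
\]
As a linear combination of translates of $f$, it has degree at most $D$ along $a_j$ for every $j\in B$. By induction, $g(V\one_{T'})\ne0$ for some $T'\se B_1\cup\cdots\cup B_{q-1}$. So one of the terms of~\eqref{eq:g} is non-zero at $z=V\one_{T'}$. Since $S$ and $T'$ are disjoint, this term is $\pm f(V\one_{T'\cup T})$ for some $T\se S$.
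\end{proof}

\section{The structure of essential covers}\label{sec:structure}

To apply Proposition~\ref{prop:sums}, we need many disjoint bases made of sparse columns. The first lemma of this section supplies the sparsity, and the second supplies the bases.

We begin with a normalization. The reflection $x_j\mapsto1-x_j$ takes essential covers to essential covers. It alters the constants $\mu_i$, but its only effect on $V$ is to change the sign of the $j$-th column. Given $i\in[k]$, we can use such reflections to move a private vertex of $H_i$ to the origin, after which
\begin{equation}\label{eq:origin}
\mu_i=0\qquad\text{and}\qquad\mu_\ell\ne0\quad\text{for all }\ell\ne i.
\end{equation}
The next lemma then follows from the degree argument behind the Alon--F\"uredi theorem~\cite{AF}.

\begin{lemma}[Linial--Radhakrishnan~\cite{LR}]\label{lem:rows}
Each row of a $k\times n$ essential matrix has fewer than $2k$ non-zero entries.
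\end{lemma}

\begin{proof}
Fix $i\in[k]$ and assume~\eqref{eq:origin}. Let $S:=\{j:v_{ij}>0\}$ and $F(x):=\prod_{\ell\ne i}(\ip{v_\ell}{x}-\mu_\ell)$. If $T\se S$ is non-empty, then $\one_T\notin H_i$, so $F(\one_T)=0$ by $(E1)$. Hence $\Delta_SF(0)=\pm F(0)\ne0$, and Lemma~\ref{lem:diff}(i) gives $|S|\le k-1$. In the same way, $v_i$ has at most $k-1$ negative entries.
\end{proof}

The second lemma holds for every real $k\times n$ matrix. Its proof is the standard exchange argument for matroids~\cite{Edmonds}, arranged as in the proof of the tree-packing theorem in~\cite{Diestel}.

\begin{lemma}[Horn~\cite{Horn}, Rado~\cite{Rado}]\label{lem:bases}
Let $q$ be a positive integer, and let $E\se[n]$ index more than $qk$ non-zero columns. Then $E$ contains $q$ disjoint bases of some non-zero subspace $W\se\R^k$.
\end{lemma}

\begin{proof}
By a \emph{packing} we mean a sequence $J=(J_1,\ldots,J_q)$ of disjoint independent subsets of $E$ whose total size is as large as possible. Since $|E|>qk$, every packing omits some element of $E$. If $J$ omits $j$ and $s\in[q]$, then $a_j\in\spn J_s$ by maximality. If $a_\ell$ has a non-zero coefficient in the expansion of $a_j$ over $J_s$, then replacing $\ell$ by $j$ in $J_s$ gives a packing that omits $\ell$. Call this step an \emph{exchange}.

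Fix a packing $I$. Let $N\se E$ consist of the elements that are omitted by at least one packing reachable from $I$ by zero or more exchanges, and let $W:=\spn N\ne\{0\}$. If a reachable packing $J$ omits $j$, then the expansion of $a_j$ over $J_s$ uses only elements of $N$, since each element used can be exchanged for $j$. It follows that $a_j\in\spn(J_s\cap N)$, and that no exchange applied to $J$ alters $\spn(J_s\cap N)$. This span therefore equals $\spn(I_s\cap N)$ for all reachable $J$, and so it contains $a_j$ for every $j\in N$. Thus $I_1\cap N,\ldots,I_q\cap N$ are disjoint bases of $W$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $V$ be a $k\times n$ essential matrix, and set
\[
D:=\frac{4k^2}{n}\qquad\text{and}\qquad q:=\lfloor D\log k\rfloor+1.
\]
Call a column \emph{sparse} if it has at most $D$ non-zero entries. By Lemma~\ref{lem:rows}, the matrix has fewer than $2k^2=Dn/2$ non-zero entries, so more than $n/2$ columns are sparse. All columns are non-zero by $(E2)$, and in particular $D\ge1$.

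We claim that $n<2qk$. If not, then more than $qk$ columns are sparse, and Lemma~\ref{lem:bases} finds among them disjoint bases $B_1,\ldots,B_q$ of a non-zero subspace $W\se\R^k$. Choose $i\in[k]$ such that the coordinate $z_i$ is not identically zero on $W$. Changing the signs of columns preserves both sparsity and bases, so we may assume~\eqref{eq:origin} for this $i$. Define
\[
f(z):=\prod_{\ell=1}^k(z_\ell-\mu_\ell)\qquad\text{for }z\in W.
\]
The $i$-th factor is not identically zero on $W$, and the other factors are non-zero at the origin. Hence $f$ is a non-zero polynomial on $W$, with $\deg f\le k<e^{q/D}$. In the direction of a sparse column at most $D$ of the factors vary, so $f$ has degree at most $D$ along each vector of the $q$ bases. Proposition~\ref{prop:sums} now gives a set $T$ with $f(V\one_T)\ne0$. This says that the vertex $\one_T$ lies on none of the hyperplanes, which contradicts $(E1)$ and proves the claim.

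Since $q\le D(1+\log k)$, the claim gives
\[
n^2<8k^3(1+\log k).
\]
If $k\le n$, the theorem follows on replacing $\log k$ by $\log n$. If $k>n$, it is immediate.\qed

\begin{thebibliography}{99}

\bibitem{AF}
N.~Alon and Z.~F\"uredi.
\newblock Covering the cube by affine hyperplanes.
\newblock {\em European Journal of Combinatorics}, 14(2):79--83, 1993.

\bibitem{ALM}
N.~Alon, N.~Linial, and R.~Meshulam.
\newblock Additive bases of vector spaces over prime fields.
\newblock {\em Journal of Combinatorial Theory, Series A}, 57(2):203--210, 1991.

\bibitem{ABM}
I.~Araujo, J.~Balogh, and L.~Mattos.
\newblock New lower bounds for essential covers of the cube.
\newblock arXiv:2209.00140, 2022.

\bibitem{Diestel}
R.~Diestel.
\newblock {\em Graph Theory}.
\newblock Springer, third edition, 2005.

\bibitem{Edmonds}
J.~Edmonds.
\newblock Minimum partition of a matroid into independent subsets.
\newblock {\em Journal of Research of the National Bureau of Standards}, 69B:67--72, 1965.

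\bibitem{Horn}
A.~Horn.
\newblock A characterization of unions of linearly independent sets.
\newblock {\em Journal of the London Mathematical Society}, 30:494--496, 1955.

\bibitem{LR}
N.~Linial and J.~Radhakrishnan.
\newblock Essential covers of the cube by hyperplanes.
\newblock {\em Journal of Combinatorial Theory, Series A}, 109(2):331--338, 2005.

\bibitem{Rado}
R.~Rado.
\newblock A combinatorial theorem on vector spaces.
\newblock {\em Journal of the London Mathematical Society}, 37:351--353, 1962.

\bibitem{SX}
L.~Sauermann and Z.~Xu.
\newblock Essential covers of the hypercube require many hyperplanes.
\newblock arXiv:2310.05775, 2023.

\bibitem{Saxton}
D.~Saxton.
\newblock Essential positive covers of the cube.
\newblock {\em Journal of Combinatorial Theory, Series A}, 120(5):971--975, 2013.

\bibitem{Szegedy}
B.~Szegedy.
\newblock Coverings of abelian groups and vector spaces.
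\newblock {\em Journal of Combinatorial Theory, Series A}, 114(1):20--34, 2007.

\bibitem{WY}
H.~Wu and N.~Yang.
\newblock Proof of the weighted permanent conjecture.
\newblock arXiv:2612.29378, 2026.

\bibitem{YY}
G.~Yehuda and A.~Yehudayoff.
\newblock A lower bound for essential covers of the cube.
\newblock {\em Combinatorica}, 44(4):801--815, 2024.

\end{thebibliography}
\end{document}
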